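\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lo}[1]{\underline{#1}}
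\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\var}{\text{-var}}
\newcommand{\Hol}{\text{-H\"ol}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{A Stratonovich-Skorohod formula for Gaussian rough paths without complementary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Gaussian process whose covariance has finite two-dimensional $\rho$-variation, and let $Y$ solve a rough differential equation driven by $X$. Cass and Lim computed the difference between the rough and Skorohod integrals of $Y$, first for $\rho<\frac32$ and then for a class of Volterra processes. We prove their formula for every $\rho<2$, with no further regularity or structure required of $X$, and for vector fields of class $\Lip^\gamma$ with $\gamma>2\rho$. Both correction terms are limits in every $L^q(\Omega)$ of Riemann-Stieltjes sums along arbitrary deterministic partitions. As part of the proof we remove the hypothesis of complementary Young regularity from the tail estimate of Cass, Litterer and Lyons. We also answer the question of Cass and Lim whether the second correction term is a pathwise 2D Young-Stieltjes integral. For fractional Brownian motion with $\frac14<H\le\frac13$ this is so if and only if a certain trace of Lie brackets vanishes along the solution, although the sums over grids with the same partition on both axes always converge.
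\end{abstract}

\section{Introduction}

Rough path theory \cite{lyons98} solves the equation
\begin{align}\label{RDE}
\mathrm{d}Y_t=V(Y_t)\circ\mathrm{d}\X_t,\qquad Y_0=y_0,
\end{align}
one sample path at a time, once the driving signal $X$ has been lifted to a rough path $\X$. When $X$ is Gaussian, the standard criterion for a canonical lift is that of Friz and Victoir \cite{fv2010a}: the components are independent, and their covariances have finite two-dimensional $\rho$-variation for some $\rho<2$. The lift then has finite $p$-variation for every $p>2\rho$.

A Gaussian process carries a second notion of integral, the Skorohod integral $\delta^X$ of Malliavin calculus. Suppose that $X$ and $Y$ both take values in $\R^d$ and that the components of $X$ share the covariance $R$. Write $R(t)=R(t,t)$, and let $J_{t\leftarrow s}$ be the Jacobian of the flow of \eqref{RDE}. Cass and Lim \cite{cl2019,cl2021} related the two integrals by the identity
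\begin{align}\label{introFormula}
\begin{split}
\int_0^T\langle Y_t,\circ\,\mathrm{d}\X_t\rangle-\delta^X(Y)
&=\frac12\int_0^T\mathrm{tr}\,[V(Y_t)]\dd R(t)\\
&\quad+\int_{[0,T]^2}\ind_{\{s<t\}}\,\mathrm{tr}\,[J_{t\leftarrow s}V(Y_s)-V(Y_t)]\dd R(s,t).
\end{split}
\end{align}
The paper \cite{cl2019} treats $\rho<\frac32$, with $V\in\mathcal C^6_b$ and a H\"older-type bound on $R$. The paper \cite{cl2021} reaches $3\le p<4$ under four further assumptions. First, $X$ is a Volterra process whose kernel satisfies pointwise bounds of fractional type. Second, $X$ has \emph{complementary Young regularity}: its Cameron-Martin space embeds into the paths of finite $q$-variation for some $q$ with $\frac1p+\frac1q>1$. Third, the variance has finite $q$-variation and $\norm{R(t,\cdot)-R(s,\cdot)}_{q\var}\le C\abs{t-s}^{1/\rho}$. Fourth, $V\in\mathcal C^9_b$. The last term of \eqref{introFormula} is obtained there as an $L^2(\Omega)$-limit along dyadic partitions, and the authors leave open whether it is a 2D Young-Stieltjes integral.

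Later work has gone in two directions. Song and Tindel \cite{st2022} allow general controlled integrands, for $p<3$. Liu \cite{liu2025}, extending \cite{hjt2013}, allows any $\rho$ but only gradient integrands $\nabla f(t,X_t)$. For these the last term of \eqref{introFormula} is absent, and the first correction term is identified under a Young condition on the variance.

We show that \emph{the Friz-Victoir criterion alone implies \eqref{introFormula}}. The vector fields need only be $\Lip^\gamma$ for some $\gamma>2\rho$, the usual condition for \eqref{RDE} to be well posed; in particular $\mathcal C^4_b$ always suffices. The range of $\rho$ cannot be enlarged, since for $\rho=2$ the Skorohod integral may be undefined. Three difficulties have to be met, and we describe them in the order in which the paper deals with them.

\begin{enumerate}[(i)]
\item For $\rho\ge\frac32$, Young's theorem does not apply to either integral on the right of \eqref{introFormula}, nor to the integral that formally gives the Hilbert space norm of $Y$. In Section \ref{secYoung} we prove substitutes for Young's inequality in $L^q(\Omega)$. They bound the integral of a controlled process, in one or two parameters, by the $2$-variation of any \emph{deterministic} integrator. Controlled weights are separated from Gaussian sums in a similar spirit by Liu, Selk and Tindel \cite{lst2023} and in \cite{st2022}. Only a first-order expansion of the integrand is needed here.

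\item The Malliavin derivative of $Y$ contains the Jacobian, which must therefore have moments. These are supplied by the estimate of Cass, Litterer and Lyons \cite{cll2013}, see also \cite{fr2013}, and that estimate assumes complementary Young regularity. The assumption is automatic for $\rho<\frac32$ and follows from a mixed variation condition \cite{fggr2016}, but it can fail for every $\rho\in[\frac32,2)$. (Gassiat and Klose \cite{gk2023} go the opposite way, keeping a form of it and discarding the condition on the covariance.) In Section \ref{secJac} we prove the estimate for all $\rho<2$, with the optimal exponent $2/\rho$. The point is that for a typical sample path $x$ the integral $\int x\dd h$ satisfies a Young-type bound simultaneously for all Cameron-Martin paths $h$.

\item The comparison of the two integrals in \cite{cl2021} uses Malliavin derivatives up to order six, which is the source of the assumption $V\in\mathcal C^9_b$. We integrate by parts once, for the piecewise-linear approximations of $X$, and pass to the limit using (i) and (ii). The convergence of the Skorohod sums is shown in Section \ref{secSko}, where Hilbert-Schmidt norms are handled by Inahama's device of an independent copy of $X$ \cite{inahama2014}.
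\end{enumerate}

The formula is proved in Section \ref{secMain} as Theorem \ref{mainThm}. Its last term exists as a 2D Stieltjes integral in every $L^q(\Omega)$, and we then ask whether it exists pathwise. Theorem \ref{fbmThm} gives the complete answer for fractional Brownian motion with $\frac14<H\le\frac13$. The sums converge almost surely, to an explicit principal value, when the same partition is used on both axes. Over general grids they converge only if a trace of Lie brackets vanishes along the solution. The question of \cite{cl2021} therefore has a negative answer in general.

\section{Preliminaries}

\subsection{Rough path concepts and notation}

We follow \cite{fv2010b}. Throughout, $2<p<4$ and $x_{s,t}=x_t-x_s$. For a Lipschitz path $x$ in $\R^d$, $S(x)$ is its signature truncated at level $\lfloor p\rfloor$. Geometric $p$-rough paths are the limits of such signatures in $p$-variation. The norms $\norm{\x}_{p\var;[s,t]}$ and $\norm{\x}_{1/p\Hol}$ refer to a fixed symmetric, sub-additive homogeneous norm, which is equivalent to $\max_k\abs{\x^k_{s,t}}^{1/k}$.

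For $\alpha>0$, let $N_\alpha(\x)$ be the largest number of non-overlapping subintervals of $[0,T]$ on each of which $\norm{\x}^p_{p\var}>\alpha$. The greedy sequence of \cite{cll2013} with threshold $2\alpha$ cuts $[0,T]$ into at most $N_\alpha(\x)+1$ intervals, on each of which $\norm{\x}_{p\var}^p\le2\alpha$. Because the inequality in the definition is strict, $N_\alpha$ is lower semicontinuous for convergence in $p$-variation.

We need the sewing lemma in the following form. Continuity of $w$ is not assumed.

\begin{lemma}\label{sewing}
Let $w\ge0$ be super-additive and let $\theta>1$. Suppose that $\abs{\Xi_{s,t}}=O(\abs{t-s}^2)$ and $\abs{\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}}\le w(s,t)^\theta$ for $s<v<t$. Then $\abs{\Xi_{s,t}}\le2^\theta\zeta(\theta)\,w(s,t)^\theta$.
\end{lemma}

\begin{proof}
A partition of $[s,t]$ into $k\ge2$ intervals has a point with $w(t_{j-1},t_{j+1})\le\frac{2}{k-1}w(s,t)$. Removing such points in turn gives the bound for $\Xi_{s,t}-\sum_i\Xi_{t_i,t_{i+1}}$, and the sum vanishes with the mesh.
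\end{proof}

Intervals denoted by capital letters are half-open, $I=[\lo I,\overline I)$, and rectangles are products of two of them. We write $x(I)$ for the increment of a path and $G(I\times I')$ for the rectangular increment of a function of two variables. The \emph{2D $\rho$-variation} of $G$ is the supremum of $(\sum_{i,j}\abs{G(I_i\times I'_j)}^\rho)^{1/\rho}$ over grids. If $\mu$ is an additive function of rectangles, such as $G$ or a finite signed measure, we also set
\[
\norm{\mu}_{r;Q}=\sup\Big(\sum_i\abs{\mu(Q_i)}^r\Big)^{1/r},
\]
where the supremum is over \emph{all} finite families of disjoint rectangles in $Q$. Then $\norm{\mu}^r_{r;Q}$ is super-additive in $Q$. The same notation is used for additive functions of intervals, and $Q$ is omitted when it is the whole domain.

\begin{definition}\label{defInt}
For partitions $\pi=\{s_i\}$ and $\pi'=\{t_j\}$ of $[0,T]$, consider the sum
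\begin{align}\label{RSsum}
\sum_{i,j}f(s_i,t_j)\,G\big([s_i,s_{i+1})\times[t_j,t_{j+1})\big).
\end{align}
As in \cite[Definition 2.3]{cl2021}, the \emph{2D Young-Stieltjes integral} $\int f\dd G$ exists if \eqref{RSsum} converges as the meshes $\norm{\pi},\norm{\pi'}$ tend to zero. For random $f$, the integral \emph{exists in mean} if \eqref{RSsum} converges in $L^q(\Omega)$ for every $q<\infty$, the partitions being deterministic. In one parameter we use the same terms, with left-point sums.
\end{definition}

\subsection{Gaussian rough paths}

Our only assumption on the driving signal is the following.

\begin{condition}\label{cond}
$X=(X^1,\dots,X^d)$ is a continuous, centered Gaussian process on $[0,T]$ with $X_0=0$ and independent components. For some $\rho\in[1,2)$, the covariance $R_a$ of each $X^a$ has finite 2D $\rho$-variation.
\end{condition}

We fix exponents
\begin{align}\label{exponents}
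2\rho<2r<p<4,\qquad \beta=\frac1p\in\Big(\frac14,\frac1{2r}\Big),\qquad\kappa=\frac1r-\frac12>0.
\end{align}
The first part of the next theorem is \cite[Theorem 1]{fv2011}. For the others see \cite{fv2010a} and \cite[Theorem 15.33]{fv2010b}.

\begin{theorem}\label{FV}
Assume Condition \ref{cond}.
\begin{enumerate}[(i)]
\item $\norm{R_a}_{r;Q}$ is finite and depends continuously on the rectangle $Q$.
\item The signatures of the piecewise-linear interpolations of $X$ converge in $p$-variation, in probability, to a geometric $p$-rough path $\X$ as the mesh tends to zero.
\item If $\norm{R_a}^r_{r;I\times I}\le M\abs I$ for all $I$ and $a$, then $\norm{\X}_{1/p\Hol}$ has moments of all orders, with bounds depending only on $p,r,d,M,T$.
\end{enumerate}
\end{theorem}

By (i), the function $\omega(t)=t+\sum_a\norm{R_a}^r_{r;[0,t)\times[0,T)}$ is continuous and strictly increasing. Take $\omega/\omega(T)$ as a new clock. Super-additivity shows that the time-changed process lives on $[0,1]$ and satisfies, for some $M$,
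\begin{align}\label{normalized}
\norm{R_a}^r_{r;I\times[0,1)}\le M\abs I\qquad\text{for all $I$ and $a$.}
\end{align}
A continuous, centered Gaussian process with independent components which starts at zero and satisfies \eqref{normalized} will be called \emph{normalized}. The change of time preserves Condition \ref{cond} and $N_\alpha(\X)$, and it commutes with the lift, with \eqref{RDE} and with all the integrals in \eqref{introFormula}. \emph{Until Section \ref{secApp} we therefore assume in all proofs that $X$ is normalized.} We write $X^n$ for its linear interpolation on the $n$-th dyadic partition, and $\X^n=S(X^n)$.

\subsection{Malliavin calculus}

The $\sigma$-algebra is taken to be generated by $X$. Let $\HH$ be the Hilbert space spanned by the indicator functions $\chi^a_t=\ind_{[0,t)}e_a$, with $\langle\chi^a_s,\chi^b_t\rangle=\E[X^a_sX^b_t]$. This is the space $\mathcal H^d_1$ of \cite{cl2021}. The map $\chi^a_t\mapsto X^a_t$ extends to an isonormal process $k\mapsto X(k)$. The Cameron-Martin space is the isometric image of $\HH$ under $\Phi(k)^a_t=\langle k,\chi^a_t\rangle$. By \cite[Proposition 17]{fv2010a} and the Cauchy-Schwarz inequality respectively,
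\begin{align}\label{CM}
\norm{\Phi(k)}_{\rho\var}\le C\norm k,\qquad\abs{\Phi(k)(I)}\le C\norm k\,\abs I^{1/2r},
\end{align}
where $C$ depends only on $d$, $M$ and the 2D $\rho$-variations of the $R_a$.

We use the following facts from \cite[Chapter 1]{nualart2006}. The Malliavin derivative $\D$ and the Skorohod integral $\delta^X$ are closed operators, and $\delta^X$ is bounded from $\mathbb D^{1,q}(\HH)$ to $L^q(\Omega)$ for $1<q<\infty$. For $F\in\mathbb D^{1,2}$ and $k\in\HH$,
\begin{align}\label{ibp}
\delta^X(Fk)=FX(k)-\langle\D F,k\rangle.
\end{align}
On the sum of the Wiener chaoses of order at most two, all $L^q$-norms with $1\le q<\infty$ are equivalent. Finally, an $\R^d$-valued process $u$ is regarded as an $\HH$-valued random variable, as in \cite{cl2019,cl2021}, by identifying it with the limit of the step processes
\[
u^\pi=\sum_{a,i}u^a_{t_i}\,\chi^a_{t_i,t_{i+1}},\qquad\pi=\{t_i\}.
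\]

\subsection{Rough differential equations}

Let $V=(V_1,\dots,V_d)$ be vector fields on $\R^e$ of class $\Lip^\gamma$ with $\gamma>p$. We may assume $\gamma\le\lfloor p\rfloor+1$. Let $\phi:\R^e\to\R^d$ be a $\mathcal C^4$ function whose derivatives of orders one to four are bounded; linear maps are allowed.

For each geometric $p$-rough path $\x$, equation \eqref{RDE} has a unique solution $Y$. Its flow is $\mathcal C^1$, with invertible Jacobian $J_t$, and we put $J_{t\leftarrow s}=J_tJ_s^{-1}$. The quantities $Y_t$, $J_t$ and $\int_0^T\langle\phi(Y),\circ\,\mathrm d\x\rangle$ are continuous functions of $\x$, and the last is bounded by a polynomial in $\norm\x_{p\var}$. For all this see \cite[Chapter 10 and Section 11.2]{fv2010b}. The next lemma is a form of the pathwise bound of \cite{cll2013}.

\begin{lemma}\label{euler}
Let $Z=(Y,J,J^{-1})$ and $Z'=(V(Y),\nabla V(Y)J,-J^{-1}\nabla V(Y))$. There are $\alpha,C>0$, depending only on $p$ and $V$, such that with $N=N_\alpha(\x)$ and $\ell=\norm\x_{p\var;[s,t]}$,
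\[
\abs{J_t}+\abs{J_t^{-1}}\le C2^N,\qquad\abs{Z_{s,t}}+\abs{Z'_{s,t}}\le C2^N\ell,\qquad\abs{Z_{s,t}-Z'_sx_{s,t}}\le C2^N\ell^2.
\]
\end{lemma}

\begin{proof}
For Lipschitz $x$ and $U\in\Lip^{\gamma-1}$, Davie's estimate \cite[Lemma 10.7 and Corollary 10.15]{fv2010b} shows that a solution of $\mathrm dz=U(z)\dd x$ satisfies $\abs{z_{s,t}-U(z_s)x_{s,t}}\le C\ell^2$ when $\ell\le1$. Apply it to $U(y,j)=(V(y),\psi(j)\nabla V(y)j)$, started at time $s$ from $(Y_s,\mathrm{Id})$. Here $\psi$ is a smooth cut-off equal to one for $\abs{j-\mathrm{Id}}\le1$, in the operator norm. If $\alpha$ is small and $\ell^p\le3\alpha$, then the second component stays within $\frac12$ of $\mathrm{Id}$, so it equals $J_{\cdot\leftarrow s}$. Hence
\[
\abs{J_{t\leftarrow s}-\mathrm{Id}}\le\tfrac12,\qquad
\abs{Y_{s,t}-V(Y_s)x_{s,t}}+\abs{J_{t\leftarrow s}^{\pm1}-\mathrm{Id}\mp\nabla V(Y_s)x_{s,t}}\le C\ell^2.
\]
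By continuity this holds for every geometric $\x$ when $\ell^p\le2\alpha$. Along the greedy sequence we obtain $\abs{J_t^{\pm1}}\le2^{N+1}$ and $\abs{Y_{s,t}}\le C(N+1)$ for all $s,t$. The remaining bounds follow from the display when $\ell^p\le2\alpha$, since $\nabla V$ is Lipschitz. When $\ell^p>2\alpha$ they follow from the uniform bounds just obtained.
\end{proof}

\section{Young inequalities in $L^q(\Omega)$}\label{secYoung}

In this section $W$ is a normalized Gaussian process of any finite dimension. It will later be $X$, or $X^n$, or $X$ together with an independent copy. Constants depend on $W$ only through $M$ and the dimension. Measures are deterministic, finite and signed. Integrals against them are Bochner integrals in $L^q(\Omega)$, which agree with the pathwise integrals for continuous processes.

We write $\cP_n(I)$ for the partition of $I$ into $2^n$ equal intervals, and $\cP_n=\cP_n([0,1))$. The left and right halves of $L$ are $L^-$ and $L^+$, and $\hat L$ is the parent of $L$.

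\subsection{Gaussian integrands}

\begin{lemma}\label{gauss}
For all intervals $I,I'$, all components $a,b$ and all measures $\nu,\mu$,
\begin{align}
\Norm{\int_IW^a_{\lo I,s}\dd\nu(s)}_{L^q}&\le C\abs I^{1/2r}\norm\nu_{2;I},\label{gauss1}\\
\Norm{\int_{I\times I'}W^a_{\lo I,s}W^b_{\lo I',t}\dd\mu(s,t)}_{L^q}&\le C(\abs I\abs{I'})^{1/2r}\norm\mu_{2;I\times I'}.\label{gauss2}
\end{align}
\end{lemma}

\begin{proof}
We may take $q=2$. Uniformly in $s\in I$, and in every $L^q(\Omega)$,
\begin{align}\label{binary}
W^a_{\lo I,s}=\sum_{n\ge0}\sum_{L\in\cP_n(I)}W^a(L^-)\ind_{L^+}(s).
\end{align}
Fix $n,n'$ and consider the Gaussian vectors $\xi=(W^a(L^-))_{L\in\cP_n(I)}$ and $\xi'=(W^b(L'^-))_{L'\in\cP_{n'}(I')}$. Let $G$ be their cross-covariance matrix. By \eqref{normalized} and the symmetry of the covariance,
\[
\sum\abs{G_{LL'}}^r\le M(\abs I\abs{I'})^{1/2},\qquad\max\abs{G_{LL'}}^r\le M(2^{-n-n'}\abs I\abs{I'})^{1/2}.
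\]
Interpolating, its Hilbert-Schmidt norm satisfies
\[
\abs G\le C(\abs I\abs{I'})^{1/2r}2^{-(n+n')\kappa/2}.
\]
In the same way the covariance matrices $G_1,G_2$ of $\xi,\xi'$ satisfy $\abs{G_1}\le C\abs I^{1/r}2^{-n\kappa}$ and $\abs{G_2}\le C\abs{I'}^{1/r}2^{-n'\kappa}$. For deterministic coefficients $c$ with Euclidean norm $\abs c$, Wick's formula and the Cauchy-Schwarz inequality give
\[
\E\Big(\sum c_L\xi_L\Big)^2\le\abs{G_1}\abs c^2,\qquad
\E\Big(\sum c_{LL'}\xi_L\xi'_{L'}\Big)^2\le\big(2\abs G^2+\abs{G_1}\abs{G_2}\big)\abs c^2.
\]
Insert \eqref{binary} into the two integrals, apply these bounds with $c_L=\nu(L^+)$ and $c_{LL'}=\mu(L^+\times L'^+)$, and sum the geometric series in $n$ and $n'$.
\end{proof}

\subsection{Controlled integrands}

The following is a version in moments of Gubinelli's notion of a controlled path \cite{gub2004}. No adaptedness is involved.

\begin{definition}
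Let $A$ be a real process and $A'$ a process of row vectors, called its derivative. We denote by $[A]_{I,q}$ the least $c$ such that, for all $s<t$ in the closure of $I$,
\begin{gather*}
\norm{A_s}_{L^q}\le c,\qquad\norm{A'_s}_{L^q}\le c\abs I^{-\beta},\\
\norm{A'_{s,t}}_{L^q}\le c\abs I^{-2\beta}\abs{t-s}^\beta,\qquad
\norm{A_{s,t}-A'_sW_{s,t}}_{L^q}\le c\abs I^{-2\beta}\abs{t-s}^{2\beta}.
\end{gather*}
We say that $A$ is \emph{controlled} by $W$ if $[A]_{[0,1),q}<\infty$ for every $q<\infty$. A family is \emph{uniformly controlled} if each of these quantities is bounded over the family. Vectors and matrices are treated entry by entry.
\end{definition}

The quantity $[A]_{I,q}$ increases with $I$ and $q$, and $\norm{A_{s,t}}_{L^{2q}}\le C[A]_{I,3q}(\abs{t-s}/\abs I)^\beta$. Give $AB$ the derivative $A'B+AB'$. Its remainder is $B_s$ times that of $A$, plus $A_s$ times that of $B$, plus $A_{s,t}B_{s,t}$. H\"older's inequality therefore yields
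\begin{align}\label{product}
[AB]_{I,q}\le C[A]_{I,3q}[B]_{I,3q}.
\end{align}
If $A$ is controlled, the definition also gives
\begin{align}\label{centre}
[A-A_{\lo I}]_{I,q}\le C\abs I^\beta,\qquad[A-A_{\lo I}-A'_{\lo I}W_{\lo I,\cdot}]_{I,q}\le C\abs I^{2\beta},
\end{align}
the derivatives being $A'$ and $A'-A'_{\lo I}$. The constants in \eqref{centre} are uniform over uniformly controlled families.

\begin{proposition}\label{rect}
If $A$ and $B$ are controlled by $W$, then
\[
\Norm{\int_{I\times I'}A_sB_t\dd\mu(s,t)}_{L^q}\le C[A]_{I,3q}[B]_{I',3q}\norm\mu_{2;I\times I'}.
\]
\end{proposition}

\begin{proof}
By homogeneity assume $[A]_{I,3q}=[B]_{I',3q}=1$. Put $a_I=A_{\lo I}$ and $a'_I=A'_{\lo I}$. For $L\in\cP_n(I)$ with $n\ge1$, put
\[
a_L=A_{\lo{\hat L},\lo L}-A'_{\lo{\hat L}}W_{\lo{\hat L},\lo L},\qquad a'_L=A'_{\lo{\hat L},\lo L}.
\]
Then $\norm{a_L}_{L^{3q}}+\abs L^\beta\norm{a'_L}_{L^{3q}}\le C2^{-2\beta n}$ for all $n\ge0$, and
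\[
A_s=\sum_{n\ge0}\sum_{L\in\cP_n(I)}\ind_L(s)\big(a_L+a'_LW_{\lo L,s}\big).
\]
Indeed, on $L\in\cP_n(I)$ the $n$-th partial sum equals $A_{\lo L}+A'_{\lo L}W_{\lo L,s}$, so the series converges in $L^{3q}(\Omega)$, uniformly in $s$. Expand $B$ in the same way.

For $L\in\cP_n(I)$ and $L'\in\cP_{n'}(I')$ we have
\[
\Norm{\int_{L\times L'}\big(a_L+a'_LW_{\lo L,s}\big)\big(b_{L'}+b'_{L'}W_{\lo L',t}\big)\dd\mu}_{L^q}\le C2^{-2\beta(n+n')}\norm\mu_{2;L\times L'}.
\]
To see this, take the coefficients outside the integral by H\"older's inequality and recall that $\beta<\frac1{2r}$. Use \eqref{gauss2} for the term with two factors $W$. For the terms with one factor use \eqref{gauss1}, applied to a marginal of the restriction of $\mu$ to $L\times L'$.

By the Cauchy-Schwarz inequality and super-additivity, $\sum_{L,L'}\norm\mu_{2;L\times L'}\le2^{(n+n')/2}\norm\mu_{2;I\times I'}$. Since $2\beta>\frac12$, the sum over $n$ and $n'$ converges.
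\end{proof}

The integrands of the correction terms are not of product form, because of the diagonal. They are covered by the next result.

\begin{proposition}\label{triangle}
Let $A$ and $B$ be controlled by $W$, and let $f(s,t)=\ind_{\{s<t\}}A_t(B_s-B_t)$. For every measure $\mu$ on $[0,1)^2$,
\[
\Norm{\int A_{s\vee t}\dd\mu}_{L^q}+\Norm{\int f\dd\mu}_{L^q}\le C\norm\mu_2.
\]
The constant is uniform over uniformly controlled families.
\end{proposition}

\begin{proof}
The image $\nu$ of $\mu$ under $(s,t)\mapsto s\vee t$ satisfies
\[
\nu(L)=\mu\big([0,\lo L)\times L\big)+\mu\big(L\times[0,\overline L)\big),
\]
so $\norm\nu_2\le2\norm\mu_2$. Proposition \ref{rect}, applied with $B=1$ to the product of $\nu$ and a point mass, bounds the first integral.

For the second, note that $\{s<t\}$ is the disjoint union of the squares $I^-\times I^+$, where $I$ runs over all dyadic intervals. Fix $I$, and put $Z_I=A_{\lo I}B'_{\lo I}$ and $\tilde B=B-B_{\lo I}-B'_{\lo I}W_{\lo I,\cdot}$. On $I^-\times I^+$,
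\[
f(s,t)+Z_IW_{s,t}=A_{\lo I,t}B_{\lo I,s}-A_{\lo I,t}B_{\lo I,t}+A_{\lo I}\tilde B_s-A_{\lo I}\tilde B_t.
\]
Each term on the right is of product form. By \eqref{product}, \eqref{centre} and Proposition \ref{rect}, its integral over $I^-\times I^+$ has $L^q$-norm at most $C\abs I^{2\beta}\norm\mu_{2;I\times I}$. These bounds can be summed, since
\begin{align}\label{whitney}
\sum_{n\ge0}\sum_{I\in\cP_n}\abs I^{2\beta}\norm\mu_{2;I\times I}\le\sum_{n\ge0}2^{-n(2\beta-1/2)}\norm\mu_2\le C\norm\mu_2.
\end{align}

It remains to estimate the sum of the terms $Z_I\int_{I^-\times I^+}W_{s,t}\dd\mu$. Here we must use cancellation between scales. Let
\[
\Gamma_I=\int_{I\times I}\ind_{\{s<t\}}W_{s,t}\dd\mu=\int_IW_{\lo I,v}\dd\nu_I(v),
\]
where $\nu_I$ is the second marginal minus the first marginal of the restriction of $\mu$ to $\{s<t\}\cap(I\times I)$. For $L\subset I$, the mass of $\{s<t\}\cap(L\times L)$ cancels in this difference, and
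\[
\nu_I(L)=\mu\big([\lo I,\lo L)\times L\big)-\mu\big(L\times[\overline L,\overline I)\big).
\]
Hence $\norm{\nu_I}_{2;I}\le2\norm\mu_{2;I\times I}$, and \eqref{gauss1} gives $\norm{\Gamma_I}_{L^{2q}}\le C\abs I^\beta\norm\mu_{2;I\times I}$. Now $\int_{I^-\times I^+}W_{s,t}\dd\mu=\Gamma_I-\Gamma_{I^-}-\Gamma_{I^+}$, and summation by parts yields
\[
\sum_{n<N}\sum_{I\in\cP_n}Z_I(\Gamma_I-\Gamma_{I^-}-\Gamma_{I^+})
=Z_{[0,1)}\Gamma_{[0,1)}+\sum_{1\le n<N}\sum_{I\in\cP_n}(Z_I-Z_{\hat I})\Gamma_I-\sum_{I\in\cP_N}Z_{\hat I}\Gamma_I.
\]
The last sum has $L^q$-norm at most $C2^{-N\beta}$ times the total variation of $\mu$, so it vanishes as $N\to\infty$. Since $\norm{Z_I-Z_{\hat I}}_{L^{2q}}\le C\abs I^\beta$, the other terms are bounded by \eqref{whitney}.
\end{proof}

\subsection{Convergence of Riemann sums}

Fix a component $a$ of $X$ and omit it from the notation. We discretize the $\HH$-valued path $\chi$ by two kinds of $\HH$-valued measure on $[0,1)$.
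\begin{itemize}
\item For a partition $\pi=\{t_i\}$, the measure $m^\pi$ puts mass $\chi_{t_i,t_{i+1}}$ at $t_i$. Its mesh is $\norm\pi$.
\item The measure $m^n$ has density $2^n\chi(L)$ on each $L\in\cP_n$. Its mesh is $2^{-n}$.
\end{itemize}
Two such discretizations $m,m'$ define a finite signed measure by
\[
\mu_{m,m'}(I\times I')=\langle m(I),m'(I')\rangle.
\]
The integral of $f$ against $\mu_{m^\pi,m^{\pi'}}$ is the sum \eqref{RSsum} with $G=R$. The measure $\mu^n:=\mu_{m^n,m^n}$ is given by the rectangular increments of the covariance of $X^n$.

\begin{lemma}\label{discrete}
The process $X^n$ is normalized with the same $M$ as $X$, and the 2D $\rho$-variations of its covariances do not exceed those for $X$. If $m$ and $m'$ have mesh at most $\varepsilon$, then $\norm{\mu_{m,m'}-R}_2\le C\varepsilon^\kappa$.
\end{lemma}

\begin{proof}
In both cases $m([s,t))=\int_0^1\chi_{\tau_z(s),\tau_z(t)}\dd z$, with non-decreasing maps $\tau_z$ such that $\abs{\tau_z(t)-t}\le\varepsilon$. For $m^\pi$ take $\tau_z(t)=\min\{t_i:t_i\ge t\}$. For $m^n$ take $\tau_z(t)=2^{-n}\lfloor2^nt+z\rfloor$, and note that then $\int_0^1\tau_z(t)\dd z=t$.

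Thus $\mu_{m,m'}$ is an average of the rectangular increments of the functions $R(\tau_z(\cdot),\tau'_{z'}(\cdot))$. Monotone maps send disjoint rectangles to disjoint rectangles, and grids to grids. Jensen's inequality gives the claim about 2D $\rho$-variation, the bound $\norm{\mu_{m,m'}}_r^r\le M$, and
\[
\norm{\mu^n}^r_{r;[s,t)\times[0,1)}\le M\int_0^1\big(\tau_z(t)-\tau_z(s)\big)\dd z=M(t-s).
\]
By \eqref{normalized}, $R$ is $\frac1r$-H\"older in each variable, so $\abs{\mu_{m,m'}(Q)-R(Q)}\le C\varepsilon^{1/r}$ for every rectangle $Q$. The last claim follows from $\norm c_{\ell^2}\le\norm c_{\ell^r}^{r/2}\norm c_{\ell^\infty}^{1-r/2}$.
\end{proof}

\begin{proposition}\label{limits}
Let $A$ and $B$ be controlled by $W$, let $f(s,t)=\ind_{\{s<t\}}A_t(B_s-B_t)$, and let $2\le q<\infty$.
\begin{enumerate}[(i)]
\item The integrals $\int f\dd R(s,t)$ and $\int A_t\dd R(t)$ exist in mean. If $m,m'$ have mesh at most $\varepsilon$, they differ in $L^q(\Omega)$ from $\int f\dd\mu_{m,m'}$ and $\int A_{s\vee t}\dd\mu_{m,m'}$, respectively, by at most $C\varepsilon^\kappa$.
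\item As the mesh $\varepsilon$ of $m$ tends to zero, $\int_IA\dd m$ converges in $L^q(\Omega;\HH)$, with error at most $C\varepsilon^{\kappa/2}$. The limit, denoted $\int_IA\dd\chi$, satisfies
\begin{align}\label{localH}
\Norm{\int_IA\dd\chi}_{L^q(\Omega;\HH)}\le C[A]_{I,3q}\abs I^{1/2r}.
\end{align}
\item Let $A^n,B^n$ be uniformly controlled by $X^n$, and define $f^n$ from them as above. If $A^n_t\to A_t$ and $B^n_t\to B_t$ in probability for every $t$, then in $L^q$
\[
\int f^n\dd\mu^n\to\int f\dd R,\qquad\int A^n_{s\vee t}\dd\mu^n\to\int A_t\dd R(t),\qquad\int_IA^n\dd m^n\to\int_IA\dd\chi.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{discrete}, two of the measures $\mu_{m,m'}$ with mesh at most $\varepsilon$ differ by at most $C\varepsilon^\kappa$ in the norm $\norm\cdot_2$. Proposition \ref{triangle} shows that the integrals against them are Cauchy, with the stated rate. It remains to note that
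\[
\int A_{s\vee t}\dd\mu_{m^\pi,m^\pi}=\sum_iA_{t_i}\big(R(t_{i+1})-R(t_i)\big).
\]

(ii) We have
\[
\Norm{\int_IA\dd(m-m')}^2_\HH=\int_{I\times I}A_sA_t\dd(\mu_{m,m}-\mu_{m,m'}-\mu_{m',m}+\mu_{m',m'}).
\]
The measure on the right has norm $\norm\cdot_2$ at most $C\varepsilon^\kappa$, so Proposition \ref{rect} gives the convergence. The same proposition gives \eqref{localH}, because $\norm{\int_IA\dd m}_\HH^2=\int_{I\times I}A_sA_t\dd\mu_{m,m}$ and $\norm{\mu_{m,m}}_{2;I\times I}\le C\abs I^{1/r}+C\varepsilon^\kappa$.

(iii) Fix a partition $\pi$, and let $2^{-n}\le\norm\pi$. The constants in (i) and (ii) are uniform in $n$. Replacing $m^n$ by $m^\pi$ therefore changes each left-hand side by at most $C\norm\pi^{\kappa/2}$. The resulting finite sums converge in $L^q$ as $n\to\infty$, since their terms converge in probability and have bounded moments of all orders. Now let $\norm\pi\to0$.
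\end{proof}

\section{Integrability of the Jacobian}\label{secJac}

The following theorem is due to Cass, Litterer and Lyons \cite{cll2013} when $\rho<\frac32$. As in their argument, we combine Borell's inequality with a bound on the effect of a Cameron-Martin shift. What is new is that bound, which no longer comes from Young integration.

\begin{theorem}\label{tail}
Assume Condition \ref{cond}, and let $2\rho<p<4$ and $\alpha>0$. There are $c,C>0$ such that
\[
\PP\big(N_\alpha(\X)>v\big)\le C\exp(-cv^{2/\rho}),\qquad v\ge0.
\]
If $X$ is normalized, the same bound holds for every $\X^n$, with the same constants.
\end{theorem}

We first show that a single cross integral controls the translation of a rough path.

\begin{lemma}\label{translate}
Let $x,h$ be Lipschitz paths on $[0,1]$, and let $w\ge0$ be super-additive. Suppose that, whenever $w(s,t)\le1$,
\begin{align}\label{transHyp}
\norm{S(x)_{s,t}}\le Kw(s,t)^{1/p},\quad\abs{h_{s,t}}\le Kw(s,t)^{2/p},\quad\Big|\int_s^tx_{s,v}\otimes\mathrm dh_v\Big|\le Kw(s,t)^{3/p}.
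\end{align}
Then $N_\alpha(S(x+h))\le Cw(0,1)$, where $C$ depends only on $K,\alpha,p,d$.
\end{lemma}

\begin{proof}
Consider the iterated integrals of $(x,h)$ of length at most $\lfloor p\rfloor$. Give weight $1$ to each $\mathrm dx$ and weight $2$ to each $\mathrm dh$. We claim that an integral of total weight $j$ is bounded by $Cw(s,t)^{(j\wedge4)/p}$ whenever $w(s,t)\le1$.

For $j\le3$ this is \eqref{transHyp}, after an integration by parts in the case of $\int h\otimes\mathrm dx$. An integral $\Xi$ of weight $j\ge4$ has length at least two. By Chen's identity, $\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}$ is a sum of products of two shorter integrals whose weights add up to $j$. By induction on the length it is bounded by $Cw(s,t)^{4/p}$. Since $p<4$, Lemma \ref{sewing} proves the claim.

Expanding the signature of $x+h$, we obtain $\norm{S(x+h)_{s,t}}^p\le Cw(s,t)$ when $w(s,t)\le1$. By super-additivity the same bound holds for $\norm{S(x+h)}^p_{p\var;[s,t]}$. Every interval counted by $N_\alpha(S(x+h))$ thus has $w\ge1\wedge(\alpha/C)$, and the result follows.
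\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
By lower semicontinuity of $N_\alpha$ and Fatou's lemma along an almost surely convergent subsequence, it suffices to prove the bound for $\X^n$, uniformly in $n$. In view of Lemma \ref{discrete}, we may therefore assume that $X$ is normalized and piecewise linear on a fixed partition, provided our constants depend on $X$ only through $d$, $M$ and the 2D $\rho$-variations. Then $\chi$ is Lipschitz, each $R_b$ defines a finite signed measure, and the paths of $X$ lie in a finite-dimensional space $E$ of Lipschitz paths.

We shall find a closed set $E_0\subset E$ with $\PP(X\in E_0)\ge\frac12$ such that
\begin{align}\label{goal}
N_\alpha\big(S(x+\Phi(k))\big)\le C\lambda^\rho\qquad\text{for all }x\in E_0,\ \lambda\ge1,\ \norm k\le\lambda.
\end{align}
By Borell's inequality \cite{borell}, $X$ belongs to $E_0+\{\Phi(k):\norm k\le\lambda\}$ with probability at least $1-\exp(-\lambda^2/2)$. So \eqref{goal} implies the theorem. Write $h=\Phi(k)$ and
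\[
w_0(s,t)=\lambda^\rho(t-s)+\norm h^\rho_{\rho\var;[s,t]}.
\]
By \eqref{CM}, $w_0(0,1)\le C\lambda^\rho$. If $\norm{S(x)}_{1/p\Hol}\le K$, then any $w\ge w_0$ satisfies the first two bounds in \eqref{transHyp}, because $\frac1\rho>\frac2p$.

\smallskip
(a) Suppose that $\frac1p+\frac1\rho>1$. Young's inequality gives the third bound with $w=w_0$. We take $E_0=\{\norm{S(x)}_{1/p\Hol}\le K\}$, with $K$ supplied by Theorem \ref{FV}(iii), and apply Lemma \ref{translate}.

\smallskip
(b) Suppose that $\frac1p+\frac1\rho\le1$. Then $p>3$ and $\rho>\frac43$, so $\theta:=p/3$ lies in $(1,\rho)$. For $x\in E$ and a dyadic interval $L$, define
\[
\xi^{ab}_L(x)=\int_Lx^a_{\lo L,v}\dd\chi^b_v\in\HH,\qquad
G_n(x)=\sum_{a,b}\sum_{L,L'\in\cP_n}\big|\langle\xi^{ab}_L(x),\xi^{ab}_{L'}(x)\rangle\big|^\theta.
\]
The inner product here equals $\int_{L\times L'}x^a_{\lo L,s}x^a_{\lo L',t}\dd R_b(s,t)$. By \eqref{gauss2}, the inequality $\norm\cdot_2\le\norm\cdot_r$, H\"older's inequality and super-additivity,
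\[
\E\,G_n(X)\le C2^{-n\theta/r}\sum_b\sum_{L,L'\in\cP_n}\norm{R_b}^\theta_{r;L\times L'}\le C2^{-n\theta/r}4^{n(1-\theta/r)}=C2^{-n(p/r-2)}.
\]
Put $\sigma=\frac14(\frac pr-2)>0$ and $\Theta(x)=\sum_n2^{\sigma n}G_n(x)^{1/2}$. Then $\E\,\Theta(X)\le C$. Hence for a suitable $K$ the closed set
\[
E_0=\big\{x\in E:\norm{S(x)}_{1/p\Hol}+\Theta(x)\le K\big\}
\]
has probability at least $\frac12$. Note that $E_0$ does not depend on $k$.

Fix $x\in E_0$ and $\norm k\le\lambda$, and let $\Lambda_L=\int_Lx_{\lo L,v}\otimes\mathrm dh_v$, so that $\Lambda^{ab}_L=\langle\xi^{ab}_L,k\rangle$. Let $\theta'$ be the conjugate exponent of $\theta$. If $\sum_{L\in\cP_n}\abs{c_L}^{\theta'}\le1$, then
\[
\Big(\sum_Lc_L\Lambda^{ab}_L\Big)^2\le\lambda^2\sum_{L,L'}c_Lc_{L'}\langle\xi^{ab}_L,\xi^{ab}_{L'}\rangle\le\lambda^2G_n(x)^{1/\theta}.
\]
By duality, $\sum_{L\in\cP_n}\abs{\Lambda_L}^\theta\le C\lambda^\theta G_n(x)^{1/2}$. We now use weighted dyadic sums as a control, in the manner of \cite[Chapter 4]{lq2002}:
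\[
w(s,t)=w_0(s,t)+\sum_{n\ge0}2^{\sigma n}\sum_{L\in\cP_n,\ L\subset[s,t)}\abs{\Lambda_L}^\theta.
\]
This function is super-additive, and $w(0,1)\le C\lambda^\rho+C\lambda^\theta\Theta(x)\le C\lambda^\rho$.

It remains to check the third bound in \eqref{transHyp}. Let $w=w(s,t)\le1$, and let $\mathcal L$ be the family of maximal dyadic intervals in $[s,t)$. These are disjoint, they cover $(s,t)$, and at most two belong to each generation. Thus
\[
\int_s^tx_{s,v}\otimes\mathrm dh_v=\sum_{L\in\mathcal L}\Lambda_L+\sum_{L\in\mathcal L}x_{s,\lo L}\otimes h(L).
\]
By H\"older's inequality with the weights $2^{\sigma n}$, the first sum is at most $Cw^{1/\theta}=Cw^{3/p}$. For the second, choose $\eta\in(0,\rho/p]$ so small that $(1-\eta)/\rho\ge2/p$. We have
\[
\abs{x_{s,\lo L}}\le C(t-s)^{1/p}\le C\lambda^{-\rho/p}w^{1/p}.
\]
Interpolating between $\abs{h(L)}\le w^{1/\rho}$ and the second bound in \eqref{CM}, we also have
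\[
\abs{h(L)}\le Cw^{(1-\eta)/\rho}\lambda^\eta\abs L^{\eta/2r}.
\]
Since $\sum_{L\in\mathcal L}\abs L^{\eta/2r}\le C$, the second sum is at most $Cw^{3/p}$ as well. Lemma \ref{translate} now gives \eqref{goal}.
\end{proof}

Let $Y^n$ and $J^n$ be the solution and the Jacobian for the driver $X^n$.

\begin{corollary}\label{controlledRDE}
Let $g$ be a $\mathcal C^2$ function with bounded first and second derivatives. Then $g(Y)$, $J$ and $J^{-1}$ are controlled by $X$. The processes $g(Y^n)$, $J^n$ and $(J^n)^{-1}$ are uniformly controlled by $X^n$, and they converge in probability to the former at each time.
\end{corollary}

\begin{proof}
Since $2/\rho>1$, Theorem \ref{tail} shows that $2^{N_\alpha(\X)}$ and $2^{N_\alpha(\X^n)}$ have moments of all orders, uniformly in $n$. By Theorem \ref{FV}(iii) and Lemma \ref{discrete}, so do the $\frac1p$-H\"older norms of $\X$ and $\X^n$. The bounds now follow from Lemma \ref{euler}, together with Taylor's formula for $g$. The convergence follows from Theorem \ref{FV}(ii) and continuity with respect to the driver.
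\end{proof}

\begin{remark}\label{sharpTail}
Let $g$ be a $\frac1\rho$-H\"older function with $g(0)=0$ whose oscillation on each interval $I$ is at least $c\abs I^{1/\rho}$. One can take a Weierstrass function if $\rho>1$, and $g(t)=t$ if $\rho=1$. Let $\xi$ be a standard normal variable. The process $X=\xi g$ satisfies Condition \ref{cond}, and $N_\alpha(\X)\ge c'\abs\xi^\rho-1$. So the exponent $2/\rho$ in Theorem \ref{tail} is optimal.

Now let $\rho\in[\frac32,2)$, and add to $\xi g$ an independent fractional Brownian motion with $H=\frac1{2\rho}$. Condition \ref{cond} still holds. The sample paths have infinite $p$-variation for $p<2\rho$, and the Cameron-Martin space contains $g$, which has infinite $q$-variation for $q<\rho$. As $\frac1{2\rho}+\frac1\rho\le1$, this process does not have complementary Young regularity.
\end{remark}

\section{Approximation of the Skorohod integral}\label{secSko}

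From now on we write
\begin{align}\label{AB}
u_t=\phi(Y_t),\qquad A^a_t=\nabla\phi_a(Y_t)J_t,\qquad B^a_t=J_t^{-1}V_a(Y_t),
\end{align}
so that $A^a$ is a row vector and $B^a$ is a column vector. The same processes for the driver $X^n$ are denoted $u^n$, $A^{a,n}$ and $B^{a,n}$. By Corollary \ref{controlledRDE} and \eqref{product}, Proposition \ref{limits} applies to all of them. We restore the component index, writing $m^{a,\pi}$, $m^{a,n}$ and $\mu^{a,n}$.

\begin{proposition}\label{skorohod}
Let $2\le q<\infty$. For every $t$ we have $u^a_t\in\mathbb D^{1,q}$, and
\begin{align}\label{Du}
\D u^a_t=\sum_bA^a_t\int_{[0,t)}B^b\dd\chi^b.
\end{align}
As $\norm\pi\to0$, the step processes $u^\pi$ converge in $\mathbb D^{1,q}(\HH)$ to $u=\sum_a\int u^a\dd\chi^a$. Consequently $\delta^X(u^\pi)\to\delta^X(u)$ in $L^q(\Omega)$.
\end{proposition}

\begin{proof}
The variable $u^{a,n}_t$ is a $\mathcal C^1$ function of finitely many increments of $X$, with derivatives of at most exponential growth. It therefore lies in $\mathbb D^{1,q}$, and variation of constants gives
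\begin{align}\label{Dun}
\D u^{a,n}_t=\sum_bA^{a,n}_t\int_{[0,t)}B^{b,n}\dd m^{b,n}.
\end{align}
By Proposition \ref{limits}(iii), this converges in $L^q(\Omega;\HH)$ to the right side of \eqref{Du}. Since $\D$ is closed, the first claim follows.

We have $u^\pi=\sum_a\int u^a\dd m^{a,\pi}$, which converges in $L^q(\Omega;\HH)$ by Proposition \ref{limits}(ii). It remains to show that $\D u^\pi$ is Cauchy. Following \cite{inahama2014}, let $\hat X$ be an independent copy of $X$; the pair $(X,\hat X)$ is normalized. If $\zeta$ is an $\HH$-valued function of $X$, then given $X$ the variable $\hat X(\zeta)$ is centered Gaussian with variance $\norm\zeta_\HH^2$. Put $Q^b_t=\hat X(\int_{[0,t)}B^b\dd\chi^b)$. By \eqref{localH} and \eqref{centre},
\[
\norm{Q^b_{s,t}-B^b_s\hat X^b_{s,t}}_{L^q}\le C\Norm{\int_{[s,t)}(B^b-B^b_s)\dd\chi^b}_{L^q(\Omega;\HH)}\le C\abs{t-s}^{\beta+1/2r}\le C\abs{t-s}^{2\beta}.
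\]
This holds for every $q$, so $Q^b$ is controlled by $(X,\hat X)$. By \eqref{product}, so is
\[
P^a_t:=\hat X(\D u^a_t)=\sum_bA^a_tQ^b_t.
\]
With $\hat\E$ denoting expectation over $\hat X$,
\[
\norm{\D u^\pi-\D u^{\pi'}}^2_{\HH\otimes\HH}=\hat\E\,\Norm{\sum_a\int P^a\dd(m^{a,\pi}-m^{a,\pi'})}^2_\HH.
\]
Jensen's inequality and Proposition \ref{limits}(ii), with $W=(X,\hat X)$, show that $\D u^\pi$ is Cauchy in $L^q(\Omega;\HH\otimes\HH)$.
\end{proof}

\section{Correction formula}\label{secMain}

\subsection{Main theorem}

\begin{theorem}\label{mainThm}
Let $X$ satisfy Condition \ref{cond}. Let $Y$ solve \eqref{RDE} in $\R^e$, where $V\in\Lip^\gamma$ for some $\gamma>2\rho$. Let $\phi:\R^e\to\R^d$ be $\mathcal C^4$, with bounded derivatives of orders one to four, and put
\[
h_a(s,t)=\ind_{\{s<t\}}\nabla\phi_a(Y_t)\big[J_{t\leftarrow s}V_a(Y_s)-V_a(Y_t)\big].
\]
Then $\phi(Y)\in\mathbb D^{1,q}(\HH)$ for every $q<\infty$, and almost surely
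\begin{align}\label{formula}
\begin{split}
\int_0^T\langle\phi(Y_t),\circ\,\mathrm d\X_t\rangle=\delta^X(\phi(Y))
&+\frac12\sum_{a=1}^d\int_0^T\nabla\phi_a(Y_t)V_a(Y_t)\dd R_a(t)\\
&+\sum_{a=1}^d\int_{[0,T]^2}h_a(s,t)\dd R_a(s,t).
\end{split}
\end{align}
The integrals against $R_a(t)$ and $R_a(s,t)$ exist in mean, in the sense of Definition \ref{defInt}.
\end{theorem}

\begin{proof}
Choose the exponents \eqref{exponents} with $p<\gamma$, and normalize $X$. In the notation \eqref{AB},
\[
h_a(s,t)=\ind_{\{s<t\}}A^a_t(B^a_s-B^a_t),\qquad\nabla\phi_a(Y_t)V_a(Y_t)=A^a_tB^a_t.
\]
The assertions other than \eqref{formula} are thus contained in Propositions \ref{limits}(i) and \ref{skorohod}.

Consider the $\HH$-valued random variable
\[
v_n=\sum_a\int u^{a,n}\dd m^{a,n}=\sum_a\sum_{L\in\cP_n}\Big(2^n\int_Lu^{a,n}_t\dd t\Big)\chi^a(L).
\]
Apply \eqref{ibp} to each term, and use \eqref{Dun} and the orthogonality of different components. This gives
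\[
\delta^X(v_n)=\int_0^1\langle u^n_t,\mathrm dX^n_t\rangle-\sum_a\int\ind_{\{s<t\}}A^{a,n}_tB^{a,n}_s\dd\mu^{a,n}(s,t).
\]
The measure $\mu^{a,n}$ is symmetric and does not charge the diagonal. Adding and subtracting $B^{a,n}_t$, we therefore obtain
\begin{align}\label{approxFormula}
\begin{split}
\delta^X(v_n)=\int_0^1\langle u^n_t,\mathrm dX^n_t\rangle&-\frac12\sum_a\int(A^{a,n}B^{a,n})_{s\vee t}\dd\mu^{a,n}\\
&-\sum_a\int\ind_{\{s<t\}}A^{a,n}_t(B^{a,n}_s-B^{a,n}_t)\dd\mu^{a,n}.
\end{split}
\end{align}
The first term on the right converges in probability to the rough integral. It is bounded by a polynomial in $\norm{\X^n}_{p\var}$, so it converges in $L^2(\Omega)$. By Proposition \ref{limits}(iii), the two sums converge in $L^2(\Omega)$ to the correction terms in \eqref{formula}, and $v_n\to u$ in $L^2(\Omega;\HH)$. Since $\delta^X$ is closed, the limit of \eqref{approxFormula} is $\delta^X(u)$. This is \eqref{formula}.
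\end{proof}

To recover the setting of \cite{cl2021}, let the components of $X$ be identically distributed, let $Y$ take values in $\mathcal L(\R^d;\R^m)$, and let $\phi(y)$ be the $j$-th row of $y$. The sums over $a$ become traces, and \eqref{formula} is the $j$-th component of the formula in \cite[Theorem 6.1]{cl2021}. Under the hypotheses of that theorem all the other terms agree, so the variable $U^{(j)}_T$ constructed there equals our double integral. The case $m=1$ is \eqref{introFormula}.

\begin{remark}
Theorem \ref{mainThm} fails for $\rho=2$. Fractional Brownian motion with $H=\frac14$ has a covariance of finite 2D $2$-variation. Cheridito and Nualart \cite{cn2005} showed that its paths almost surely do not belong to $\HH$. Thus $\delta^X(Y)$ is undefined already for $d=e=1$, $V=1$ and $y_0=0$.
\end{remark}

\begin{remark}
For normalized $X$ the proofs give rates. The Riemann sums for the correction terms converge in $L^q(\Omega)$ at rate $\varepsilon^\kappa$ in the mesh $\varepsilon$, and $\delta^X(u^\pi)$ converges at rate $\varepsilon^{\kappa/2}$. We do not claim that these rates are optimal.
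\end{remark}

\subsection{Applications of the correction formula}\label{secApp}

We use the convention $[V_a,V_b]=(\nabla V_b)V_a-(\nabla V_a)V_b$. The first application removes the additional assumptions on $X$ from the corollaries in \cite[Section 6]{cl2021}. Unlike the It\^o formula of \cite{liu2025}, it requires no Young condition on the variance, though it is limited to $\rho<2$.

\begin{corollary}
In Theorem \ref{mainThm}, if the vector fields commute, then the last sum in \eqref{formula} vanishes. Moreover, under Condition \ref{cond}, if $F\in\mathcal C^5(\R^d)$ has bounded derivatives of orders two to five, then
\[
F(X_T)-F(0)=\delta^X(\nabla F(X))+\frac12\sum_a\int_0^T\partial_a^2F(X_t)\dd R_a(t).
\]
\end{corollary}

\begin{proof}
For a Lipschitz driver, $\mathrm dB^a=\sum_bJ^{-1}[V_b,V_a](Y)\dd x^b$. If the brackets vanish, then $B^a$ is constant, and by continuity it is constant for every geometric driver. Hence $h_a=0$. For the second claim take $V_a=e_a$, $y_0=0$ and $\phi=\nabla F$.
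\end{proof}

We come to the question of pathwise existence. Let $X$ be fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(\frac14,\frac12)$, in its original time scale, so that
\[
R(s,t)=\tfrac12\big(s^{2H}+t^{2H}-\abs{t-s}^{2H}\big).
\]
Condition \ref{cond} holds with $\rho=\frac1{2H}$, and $\X$ is almost surely $\beta$-H\"older for every $\beta<H$ \cite[Chapter 15]{fv2010b}. Put $h=\sum_ah_a$, let $\Sigma(\pi,\pi')$ be the sum \eqref{RSsum} for $f=h$ and $G=R$, and define $c:\R^e\to\R^d$ by
\[
c_b(y)=\sum_a\nabla\phi_a(y)\,[V_a,V_b](y).
\]

\begin{theorem}\label{fbmThm}
Let $X$ be fractional Brownian motion with $\frac14<H<\frac12$. Let $V\in\Lip^\gamma$ with $\gamma>\frac1H$, and let $\phi$ be as in Theorem \ref{mainThm}. The following hold almost surely.
\begin{enumerate}[(i)]
\item The principal value
\[
U=H(2H-1)\lim_{\varepsilon\downarrow0}\iint_{\{t-s>\varepsilon\}}h(s,t)(t-s)^{2H-2}\dd s\dd t
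\]
exists, and $\Sigma(\pi,\pi)\to U$ as $\norm\pi\to0$ over all partitions, which may depend on the sample path. In particular,
\[
\int_0^T\langle\phi(Y_t),\circ\,\mathrm d\X_t\rangle=\delta^X(\phi(Y))+H\sum_a\int_0^T\nabla\phi_a(Y_t)V_a(Y_t)\,t^{2H-1}\dd t+U.
\]
\item If $H\le\frac13$, the 2D Young-Stieltjes integral of $h$ with respect to $R$ exists if and only if $c(Y_t)=0$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $p\in(\frac1H,\gamma\wedge4)$, and fix a sample path for which $\X$ is $\beta$-H\"older, where $\beta=\frac1p$. Constants may now depend on this path. Note that $2\beta+2H>1$.

By Lemma \ref{euler}, $A^a$ is $\beta$-H\"older and
\[
B^a_{s,t}=\sum_bJ_s^{-1}[V_b,V_a](Y_s)X^b_{s,t}+O(\abs{t-s}^{2\beta}).
\]
Hence
\begin{align}\label{hExpand}
h(s,t)=\langle c(Y_s),X_{s,t}\rangle+O(\abs{t-s}^{2\beta}),\qquad s<t.
\end{align}
Since $c\in\Lip^{(\gamma\wedge4)-1}$, the rough integral $Z_t=\int_0^t\langle c(Y),\circ\,\mathrm d\X\rangle$ is defined, and $Z_{s,t}$ has the same expansion \eqref{hExpand}. So
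\[
h(s,t)=\ind_{\{s<t\}}Z_{s,t}+g(s,t),
\]
where $g$ is continuous, vanishes for $s\ge t$, and satisfies $\abs{g(s,t)}\le C\abs{t-s}^{2\beta}$. We treat the two parts in turn. Write $I_i=[s_i,s_{i+1})$ and $I'_j=[t_j,t_{j+1})$ for the intervals of $\pi$ and $\pi'$.

\smallskip
(a) \emph{The 2D Young-Stieltjes integral of $g$ exists}, and it equals the absolutely convergent integral $H(2H-1)\iint_{\{s<t\}}g(s,t)(t-s)^{2H-2}\dd s\dd t$.

The function $t\mapsto\abs{t-s_i}^{2H}-\abs{t-s_{i+1}}^{2H}$ has total variation $4\abs{I_i}^{2H}$ on $\R$. Therefore $\sum_j\abs{R(I_i\times I'_j)}\le2\abs{I_i}^{2H}$. The cells with $s_i<t_j<s_{i+1}$ thus contribute at most $C\sum_i\abs{I_i}^{2\beta+2H}$, which tends to zero. The cells with $t_j\le s_i$ contribute nothing. For the remaining cells $t_j\ge s_{i+1}$, and
\[
R(I_i\times I'_j)=H(2H-1)\iint_{I_i\times I'_j}(t-s)^{2H-2}\dd s\dd t.
\]
On such a cell $\abs{g(s_i,t_j)}\le C(\abs{I_i}^{2\beta}+(t-s)^{2\beta})$. The part of these cells lying in $\{t-s\le\varepsilon\}$ therefore contributes at most $C\sum_i\abs{I_i}^{2\beta+2H}+C\varepsilon^{2\beta+2H-1}$. The region $\{t-s>\varepsilon\}$ is covered by such cells once the meshes are below $\varepsilon/2$, and there we have convergence by uniform continuity of $g$. Letting $\varepsilon\downarrow0$ proves the claim.

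\smallskip
(b) \emph{The sums for $\ind_{\{s<t\}}Z_{s,t}$.} For $v\in(0,T]$ let $\bar s(v)=\min\{s_i:s_i\ge v\}$ and $\bar t(v)=\min\{t_j:t_j\ge v\}$. Writing $Z_{s_i,t_j}=\int\ind_{\{s_i<v\le t_j\}}\dd Z_v$, we find
\begin{align*}
\sum_{s_i<t_j}Z_{s_i,t_j}R(I_i\times I'_j)&=\int_0^TR\big([0,\bar s(v))\times[\bar t(v),T)\big)\dd Z_v\\
&=\frac12\int_0^T\big(T^{2H}-(T-\bar s(v))^{2H}-\bar t(v)^{2H}\big)\dd Z_v+\mathcal E(\pi,\pi'),
\end{align*}
where all the integrands are step functions and
\[
\mathcal E(\pi,\pi')=\frac12\int_0^T\abs{\bar s(v)-\bar t(v)}^{2H}\dd Z_v.
\]
The first term consists of Riemann-Stieltjes sums of continuous monotone functions against the continuous path $Z$. It converges, and after an integration by parts its limit is
\begin{align}\label{U1}
H\int_0^TZ_v\big(v^{2H-1}-(T-v)^{2H-1}\big)\dd v.
\end{align}
On the other hand, by Fubini's theorem,
\[
H(2H-1)\iint_{\{t-s>\varepsilon\}}Z_{s,t}(t-s)^{2H-2}\dd s\dd t
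=H\int_0^TZ_v\big((v\vee\varepsilon)^{2H-1}-((T-v)\vee\varepsilon)^{2H-1}\big)\dd v,
\]
which also tends to \eqref{U1}. Together with (a), this shows that $U$ exists and that
\begin{align}\label{decomp}
\Sigma(\pi,\pi')=U+\mathcal E(\pi,\pi')+o(1)\qquad\text{as }\norm\pi,\norm{\pi'}\to0.
\end{align}
Since $\mathcal E(\pi,\pi)=0$, we get $\Sigma(\pi,\pi)\to U$. The integral in mean in Theorem \ref{mainThm} must then equal $U$, and (i) follows.

\smallskip
(c) \emph{Proof of (ii).} If $c(Y)$ vanishes identically, then by \eqref{hExpand} the argument in (a) applies to $h$ itself, and the integral exists.

For the converse, let $\varepsilon=T/2n$ and $\pi_n=\{2i\varepsilon:0\le i\le n\}$. Form $\pi'_n$ by adding to $\pi_n$ those midpoints $(2i+1)\varepsilon$ for which $Z_{2i\varepsilon,(2i+1)\varepsilon}>0$. Then
\[
\mathcal E(\pi_n,\pi'_n)=\frac12\varepsilon^{2H}\sum_{i<n}\big(Z_{2i\varepsilon,(2i+1)\varepsilon}\big)^+.
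\]
Put $\zeta_i=\varepsilon^{-H}X_{2i\varepsilon,(2i+1)\varepsilon}$ and, for $\psi:[0,T]\to\R^d$,
\[
F_n(\psi)=2\varepsilon\sum_{i<n}\langle\psi(2i\varepsilon),\zeta_i\rangle^+.
\]
The expansion of $Z$ gives
\[
\varepsilon^{1-3H}\mathcal E(\pi_n,\pi'_n)=\tfrac14F_n(c(Y))+O(\varepsilon^{2\beta-H}),\qquad2\beta>H.
\]

By self-similarity, the $\zeta_i$ are distributed as the first $n$ terms of a fixed stationary Gaussian sequence with standard normal marginals. Its covariances tend to zero, so it is ergodic. Let $\xi$ be a standard normal variable. By the ergodic theorem, for each deterministic step function $\psi$,
\begin{align}\label{lln}
F_n(\psi)\to\E[\xi^+]\int_0^T\abs{\psi(t)}\dd t
\end{align}
in $L^1(\Omega)$, and $2\varepsilon\sum_{i<n}\abs{\zeta_i}$ converges in $L^1(\Omega)$ to a constant. Take a countable family of step functions that approximates every continuous function uniformly. Along a suitable deterministic subsequence, all these limits hold almost surely for that family. Now $F_n$ is Lipschitz in the supremum norm with constant $2\varepsilon\sum_{i<n}\abs{\zeta_i}$. So almost surely \eqref{lln} holds along the subsequence for all continuous $\psi$ at once, and in particular for $\psi=c(Y)$. Thus, along the subsequence,
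\[
\varepsilon^{1-3H}\mathcal E(\pi_n,\pi'_n)\to\frac14\E[\xi^+]\int_0^T\abs{c(Y_t)}\dd t.
\]
If $H\le\frac13$ and $c(Y)$ does not vanish identically, then $\mathcal E(\pi_n,\pi'_n)$ does not tend to zero. By \eqref{decomp}, $\Sigma(\pi_n,\pi'_n)$ does not tend to $U$, whereas $\Sigma(\pi_n,\pi_n)$ does. The integral therefore does not exist.
\end{proof}

\begin{example}
Let $d=e=2$, $\phi(y)=y$, $y_0=0$, $V_1=(0,1)$ and $V_2=(\sin y_2,0)$. Then $c(y)=(0,\cos y_2)$, which is non-zero at $y_0$. For $\frac14<H\le\frac13$, the last term of \eqref{introFormula} is therefore almost surely not a 2D Young-Stieltjes integral, although this example falls under \cite[Theorem 6.1]{cl2021}. For $H<\frac13$ the proof shows that its Riemann-Stieltjes sums are unbounded.
\end{example}

\end{document}
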